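\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Liu--Ma theorem on\\ path lengths and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Liu and Ma proved that if all vertices of a 2-connected bipartite graph, except possibly $x$ and $y$, have degree at least $k+1$, then $x$ and $y$ are joined by $k$ paths whose lengths increase in steps of two.
All of their results on cycle lengths rest on this theorem.
We give a short proof of it that uses nothing beyond Menger's theorem and basic properties of blocks.
With three more short lemmas, the argument also proves the extension to general graphs due to Gao, Huo, Liu and Ma.
\end{abstract}

\section{Introduction}

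\noindent
A graph of large minimum degree has many cycle lengths, and a long line of work asks how regularly these lengths must be spaced.
Answering a question of Erd\H{o}s, Bondy and Vince \cite{BV} showed that minimum degree three forces two cycles whose lengths differ by one or two.
Verstra\"ete \cite{V} found $k$ consecutive even cycle lengths under a degree condition linear in $k$.
Fan \cite{Fan} showed that minimum degree $3k-2$ forces $k$ cycle lengths that increase in steps of two.
Liu and Ma \cite{LM} obtained the exact bound for bipartite graphs, and used it to confirm two conjectures of Thomassen \cite{Th} on cycle lengths modulo $k$ for every even $k$.
The purpose of this paper is to give a short proof of their main theorem.

\subsection{Paths and cycles of consecutive lengths}

\noindent
Let $k$ be a positive integer.
As in \cite{LM}, $k$ paths or cycles satisfy the {\em length condition} if their lengths are $\ell,\ell+2,\dots,\ell+2(k-1)$ for some $\ell\ge2$.

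\begin{theorem}[Liu and Ma \cite{LM}]\label{thm:LM}
Suppose that $x$ and $y$ are distinct vertices of a 2-connected bipartite graph $G$, and that all other vertices have degree at least $k+1$.
Then $x$ and $y$ are joined by $k$ paths satisfying the length condition.
\end{theorem}

\noindent
The bound $k+1$ is sharp: for $n\ge k\ge2$, paths between two vertices in the part of size $k$ of $K_{k,n}$ have only $k-1$ different lengths.

Following \cite{GHLM}, we call $k$ paths or cycles {\em admissible} if their lengths are at least two and form an arithmetic progression with common difference one or two.
Our argument also gives the following generalization.

\begin{theorem}[Gao, Huo, Liu and Ma \cite{GHLM}]\label{thm:GHLM}
Suppose that $x$ and $y$ are distinct vertices of a 2-connected graph $G$, and that all other vertices have degree at least $k+1$.
Then $x$ and $y$ are joined by $k$ admissible paths.
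\end{theorem}

The corresponding statement for cycles follows at once.

\begin{theorem}[\cite{GHLM,LM}]\label{thm:cycles}
A graph of minimum degree at least $k+1$ has $k$ admissible cycles.
If the graph is bipartite, they satisfy the length condition.
\end{theorem}

\noindent
For recent uses of these results and their variants, see \cite{BGLP,LMZ,MMPS}.

\subsection{Earlier proofs}

\noindent
Liu and Ma take a minimal counterexample with $d(x)\le d(y)$ and choose an extremal complete bipartite subgraph $Q$ containing $x$, called a core.
They combine paths inside $Q$ with paths found by induction after identifying some vertices of $Q$.
Their proof has thirteen lemmas, several of them divided into claims, and it quotes the case $k=2$ from Fan \cite{Fan}.
Most of the work goes into three tasks:
the case where the component $C$ of $G-Q$ containing $y$ is a single vertex, the other components of $G-Q$, and the block structure of $C$.
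The same plan, with further cases, underlies the proof of Theorem \ref{thm:GHLM} in \cite{GHLM}, the related results of Chiba and Yamashita \cite{CY}, and the strengthening of Theorem \ref{thm:GHLM} by Chiba, Ota and Yamashita \cite{COY}.

We keep the induction, the cores and the identification step of \cite{LM}, and as in \cite{COY} we allow a core to be a star.
Two changes remove all three tasks.

First, we maximize only over cores that miss a neighbor of $y$.
Then $C$ is never a single vertex, and the degree bounds that come from maximality still hold in an end-block of $C$, which is the only place we need them.
The closest precedent is in \cite{COY}, where an extremal core is shrunk in one special configuration in order to enlarge $C$.

Second, after a reduction to the 3-connected case, induction on this end-block fails in only one configuration, and there it is short by only one path.
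Lemma \ref{lem:two} supplies that path, and it also settles the case $k=2$.
It is a rooted form of the non-separating cycle arguments of Thomassen and Toft \cite{TT} and of Bondy and Vince \cite{BV}.

As a result, we examine just one end-block of one component of $G-Q$.

\subsection{Notation and organization}

\noindent
Graphs are finite and simple, and a $j$-connected graph has more than $j$ vertices.
For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $d_X(v)$ for the number of neighbors of $v$ in $X$.
We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.
The graph $G+uv$ is $G$ with the edge $uv$ added if it is absent.

Let $R$ be a connected graph with at least two vertices, and let $y\in V(R)$.
If $R$ has no cut-vertex, put $B=R$ and $b=y$.
Otherwise let $B$ be an end-block of $R$, with cut-vertex $b$, such that $y\notin V(B-b)$.
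In both cases we call $(B,b)$ a {\em leaf block} of $(R,y)$.
The graph $B$ is an edge or is 2-connected, and both $B-b$ and $R-V(B-b)$ are connected.
No vertex of $B-b$ is a cut-vertex of $R$ or has a neighbor in $R-V(B)$.

We use two more elementary facts.
\begin{itemize}
\item[(F1)] If $F$ is 2-connected, $u\ne v$, and $W$ is the vertex set of a component of $F-\{u,v\}$, then $F[W\cup\{u,v\}]+uv$ is 2-connected.
\item[(F2)] If $L$ and $M$ are nonempty arithmetic progressions with difference two, then $\{\ell+m:\ell\in L,\ m\in M\}$ contains such a progression with $|L|+|M|-1$ terms. The same holds with ``one or two'' in place of ``two''.
\end{itemize}

Section \ref{sec:bip} contains the whole proof of Theorem \ref{thm:LM}.
Theorems \ref{thm:GHLM} and \ref{thm:cycles} are proved in Sections \ref{sec:gen} and \ref{sec:cyc}, and Section \ref{sec:rem} records a question.

\section{Consecutive paths in bipartite graphs}\label{sec:bip}

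\noindent
As in \cite{LM}, we prove the following rooted statement, which clearly implies Theorem \ref{thm:LM}.

\begin{theorem}\label{thm:rooted}
Let $x,y$ be distinct vertices of a bipartite graph $G$ such that $G+xy$ is 2-connected.
If all other vertices have degree at least $k+1$, then $G$ has $k$ paths from $x$ to $y$ satisfying the length condition.
\end{theorem}

We begin with a lemma that does not require bipartiteness.

\begin{lemma}\label{lem:two}
Let $H$ be a 2-connected graph, let $y\in V(H)$, and let $D$ be a nonempty subset of $V(H)-y$.
Suppose that $H[D]$ and $H-D$ are connected, that $H-D$ contains a cycle, and that every vertex outside $D+y$ has degree at least three in $H$.
Then some vertex $c\in N_H(D)$ is joined to $y$ in $H-D$ by two paths whose lengths differ by one or two.
\end{lemma}

\begin{proof}
Let $R$ be a minimal induced subgraph of $H-D$ such that $R$ contains $y$ and a cycle, and both $R$ and $H-V(R)$ are connected.
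It exists because $H-D$ has these properties.
Let $(B,b)$ be a leaf block of $(R,y)$.
Call a vertex of $B-b$ {\em exposed} if it has a neighbor outside $R$.
By minimality, deleting an exposed vertex from $R$ leaves a tree.

Since $H-b$ is connected, there is an exposed vertex $v$.
As $R-v$ is a tree, $v$ lies on a cycle of $R$, so $B$ is 2-connected.
The tree $B-v$ has a leaf $w\ne b$.
This vertex has degree at most two in $R$, so it is exposed, and $B-w$ is a tree too.
Hence $B$ has at most $|V(B)|$ edges, and therefore $B$ is a cycle.
Now every vertex of $B-b$ has degree two in $R$ and is exposed.

Choose $u\in V(B-b)$ so that the two arcs of $B$ from $u$ to $b$ differ in length by one or two.
Since $H-V(R)$ is connected, some path $P$ from $u$ to $D$ meets $R$ only in $u$.
Let $c$ be the vertex of $P$ just before its first vertex in $D$.
To obtain the two paths, follow $P$ from $c$ back to $u$, then either arc to $b$, and then a fixed path to $y$ in $R-V(B-b)$.
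\end{proof}

For the rest of this section, let $(G,x,y,k)$ be a counterexample to Theorem \ref{thm:rooted} with $|V(G)|$ minimum.
Thus the theorem holds for all smaller graphs and all values of $k$.
Deleting the edge $xy$ does not affect the hypotheses, so by symmetry we may assume that
\[
xy\notin E(G)\qquad\text{and}\qquad d(x)\le d(y).
\]

\begin{lemma}\label{lem:3conn}
$G+xy$ is 3-connected, and $k\ge3$.
\end{lemma}

\begin{proof}
The edge $xy$ lies on a cycle of $G+xy$, which settles the case $k=1$.
So $k\ge2$ and $|V(G)|\ge4$.

Suppose that $(G+xy)-\{u,v\}$ is disconnected.
As $x$ and $y$ are adjacent in $G+xy$, some component contains neither of them; let $W$ be its vertex set.
By (F1) and minimality, $G[W\cup\{u,v\}]$ has $k$ paths from $u$ to $v$ satisfying the length condition.
Menger's theorem gives two disjoint, possibly trivial, paths from $\{x,y\}$ to $\{u,v\}$ in $G+xy$.
They avoid $W$ and the edge $xy$, so they extend our $k$ paths to paths from $x$ to $y$ in $G$, a contradiction.

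Hence $G+xy$ is 3-connected, and so $G$ and $G-x$ are 2-connected.
Apply Lemma \ref{lem:two} with $H=G$ and $D=\{x\}$, and add the edge $xc$ to both paths.
As $G$ is bipartite, the resulting paths satisfy the length condition.
So $k\ge3$.
\end{proof}

Call a set $Q\subseteq V(G)$ {\em free} if $x\in Q$, $y\notin Q$ and $N(y)\not\subseteq Q$.
Whenever a free set $Q$ has been chosen, we use the following notation:
$C$ is the component of $G-Q$ containing $y$, which has at least two vertices;
$(B,b)$ is a fixed leaf block of $(C,y)$; and $D=V(B-b)$.
Note that $N(D)\subseteq Q+b$.
Moreover,
\begin{equation}\label{eq:edge}
\text{if $v\in D$ and $Q+v$ is not free, then $C$ is the single edge $vy$,}
\end{equation}
because $y$ is then an isolated vertex of the connected graph $C-v$.

The next lemma is the identification step of \cite{LM}.

\begin{lemma}\label{lem:step}
Let $Q$ be free, and let $X\subseteq Q-x$ meet $N(D)$.
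Let $L$ be an arithmetic progression with difference two and $r\ge1$ terms.
Suppose that every vertex of $X$ is joined to $x$ in $G[Q]$ by paths of all lengths in $L$.
Then some $v\in D$ satisfies either $d_Q(v)>r$, or $d_Q(v)=r$ and $d_X(v)=0$.
\end{lemma}

\begin{proof}
Suppose not.
Form $B^*$ from $B$ by adding a new vertex $x^*$ adjacent to those vertices of $D$ that have a neighbor in $X$.
Then $B^*+x^*b$ is 2-connected, and $B^*$ has fewer vertices than $G$ because $|Q|\ge2$.
The hypothesis on $L$ puts $X$ in one side of the bipartition of $G$, so $B^*$ is bipartite.

By our supposition, each $v\in D$ has degree at least $d_G(v)-(r-1)\ge k-r+2$ in $B^*$.
It also has degree at least two.
So, with $m=\max\{1,k-r+1\}$, minimality gives $m$ paths from $x^*$ to $b$ in $B^*$ satisfying the length condition.
Each corresponds to a path of the same length in $G$ from a vertex of $X$ to $b$, with interior in $D$.
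Precede each of these by paths from $x$ in $G[Q]$ of all lengths in $L$, and follow it by a fixed path from $b$ to $y$ in $C-D$.
By (F2), we obtain $m+r-1\ge k$ paths from $x$ to $y$ satisfying the length condition, a contradiction.
\end{proof}

A {\em core} is a pair $(S,T)$ of disjoint vertex sets such that $x\in S$, $|S|\le|T|$, every vertex of $S$ is adjacent to every vertex of $T$, and $S\cup T$ is free.
Since $d(y)\ge2$ and $xy\notin E(G)$, the pair $(\{x\},\{t\})$ is a core for every $t\in N(x)$.
Choose a core with $s=|S|$ maximum and, subject to this, with $|T|$ maximum.
From now on $Q=S\cup T$.
By alternating between $S$ and $T$, we find in $G[Q]$ paths from $x$
\begin{equation}\label{eq:lengths}
\begin{aligned}
&\text{to each vertex of $T$, of lengths $1,3,\dots,2s-1$, and}\\
&\text{to each vertex of $S-x$, of lengths $2,4,\dots,2s-2$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:deg}
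Every $v\in D$ satisfies $d_S(v)\le s-1$ and $d_Q(v)\le s$.
\end{lemma}

\begin{proof}
As $G$ is bipartite, $v$ has neighbors in at most one of $S$ and $T$.

Suppose that $d_S(v)=s$.
By maximality $(S,T+v)$ is not a core, so $C$ is the edge $vy$ by \eqref{eq:edge}.
Then $N(v)=S+y$, and hence $s\ge k$.
Alternating between $S$ and $T+v$ gives paths from $x$ to $v$ of lengths $1,3,\dots,2s-1$.
Adding the edge $vy$ to each yields a contradiction.

Suppose that $d_T(v)>s$.
By maximality $(S+v,N(v)\cap T)$ is not a core, so $Q+v$ is not free, and again $C$ is the edge $vy$.
Now $y$ lies on the same side of the bipartition as $T$, so $N(y)\subseteq(S-x)+v$.
Thus $d(y)\le s<|T|\le d(x)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
$s=2$ and $N(D)=S+b$.
\end{lemma}

\begin{proof}
If $T$ meets $N(D)$, then by \eqref{eq:lengths} we may apply Lemma \ref{lem:step} with $X=T$ and $r=s$, and its conclusion contradicts Lemma \ref{lem:deg}.
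So $N(D)\subseteq S+b$.
As $N(D)$ separates $D$ from $T$ in $G+xy$, we have $|N(D)|\ge3$.
In particular, $s\ge2$ and $S-x$ meets $N(D)$.

Now apply Lemma \ref{lem:step} with $X=S-x$ and $r=s-1$.
Since $d_Q(v)=d_S(v)\le s-1$ for all $v\in D$, it gives a vertex with $s-1$ neighbors in $S$ and none in $S-x$.
Hence $s=2$, and $|N(D)|\ge3$ forces $N(D)=S+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
Write $S=\{x,a\}$, so that $N(D)=\{x,a,b\}$.
We check that Lemma \ref{lem:two} applies to $H=G-x$, $y$ and $D$.
The graph $H$ is 2-connected, its vertices other than $y$ have degree at least $k\ge3$, and $H[D]=B-b$ is connected.
By Lemma \ref{lem:3conn}, $H-a$ is connected.
In $H-a$ the only neighbor of $D$ is $b$, so $H-a-D$ is connected.
Since $a$ has neighbors in $T$, the graph $H-D$ is connected as well.
Finally, in $H-D$ the vertex $a$ has degree at least $|T|\ge2$, and every vertex outside $\{a,b,y\}$, in particular every vertex of $T$, has degree at least three.
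A tree with a vertex of degree at least three has at least three leaves, so $H-D$ contains a cycle.

We obtain $c\in\{a,b\}$ and two paths from $c$ to $y$ in $G-x-D$ whose lengths, by bipartiteness, differ by two.
Let $c'$ be the other vertex of $\{a,b\}$, and let $G'=G[D\cup\{x,c\}]$.
Applying (F1) to the 2-connected graph $(G+xy)-c'$ shows that $G'+xc$ is 2-connected.
Every vertex of $D$ has degree at least $k$ in $G'$, since it loses at most the neighbor $c'$.
By minimality, $G'$ has $k-1$ paths from $x$ to $c$ satisfying the length condition.
Combining them with the two paths from $c$ to $y$ gives, by (F2), $k$ paths from $x$ to $y$ satisfying the length condition.
This contradiction proves Theorem \ref{thm:rooted}, and with it Theorem \ref{thm:LM}.
\end{proof}

\section{Consecutive paths in general graphs}\label{sec:gen}

\noindent
We now prove Theorem \ref{thm:GHLM}, again in rooted form.

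\begin{theorem}\label{thm:rootedgen}
Let $x,y$ be distinct vertices of a graph $G$ such that $G+xy$ is 2-connected.
If all other vertices have degree at least $k+1$, then $G$ has $k$ admissible paths from $x$ to $y$.
\end{theorem}

Take a counterexample $(G,x,y,k)$ with $|V(G)|$ minimum, $xy\notin E(G)$ and $d(x)\le d(y)$.
Define free sets and cores as before.
Outside the proof of Lemma \ref{lem:deg}, Section \ref{sec:bip} used bipartiteness only to keep the smaller graphs bipartite and to exclude the difference one when applying Lemma \ref{lem:two}.
Neither is needed for admissible paths.
So Lemmas \ref{lem:3conn} and \ref{lem:step} hold for the present $G$ with the same proofs, where $L$ may now have difference one or two.
Statements \eqref{eq:edge} and \eqref{eq:lengths} are unchanged.

To recover Lemma \ref{lem:deg}, we exclude the same two configurations as in \cite{GHLM}.
Observe first that
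\begin{equation}\label{eq:pair}
\text{$N(y)$ is not contained in a two-element subset of $N(x)$.}
\end{equation}
Otherwise $N(x)$ and $N(y)$ would both equal this subset, because $d(x)\le d(y)$.
As $|V(G)|\ge k+2\ge5$, its deletion would disconnect $G+xy$.

\begin{lemma}\label{lem:triangle}
Neither $x$ nor $y$ lies in a triangle of $G$.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in a triangle.
Its vertex set is free by \eqref{eq:pair}.
Extend it to a maximal free clique $Q$, and put $X=Q-x$ and $r=|X|\ge2$.
The set $X$ meets $N(D)$, since $\{x,b\}$ does not separate $G+xy$.
Lemma \ref{lem:step} with $L=\{1,\dots,r\}$ gives a vertex $v\in D$ adjacent to all of $Q$; its second alternative is impossible as $r\ge2$.
By maximality and \eqref{eq:edge}, $C$ is the edge $vy$.
Hence $|Q|=d(v)-1\ge k$.
The clique $Q+v$ and the edge $vy$ now give paths from $x$ to $y$ of lengths $2,3,\dots,k+1$, a contradiction.

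So $N(x)$ is independent.
Since $d(x)\ge2$, a triangle containing $y$ would miss a neighbor of $x$, and so would be free with the roles of $x$ and $y$ exchanged.
The preceding paragraph used $d(x)\le d(y)$ only to show that the triangle was free, so it excludes this case too.
\end{proof}

\begin{lemma}\label{lem:diamond}
Any two adjacent vertices have at most one common neighbor in $N(x)$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $t_1,t_2\in N(x)$ and a clique $K\subseteq N(t_1)\cap N(t_2)$ with $|K|\ge2$.
Take $K$ maximal, and put $Q=K\cup\{x,t_1,t_2\}$.
By Lemma \ref{lem:triangle}, $x,y\notin K$ and $N(y)$ is independent.
So $N(y)\subseteq Q$ would force $N(y)=\{t_1,t_2\}$, contrary to \eqref{eq:pair}.
Thus $Q$ is free.

Let $v\in D$.
By Lemma \ref{lem:triangle}, $v$ has at most two neighbors in $\{x,t_1,t_2\}$, and if it has two, they are $t_1$ and $t_2$.
In that case $v$ misses a vertex of $K$, by maximality.
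So $d_Q(v)\le|K|+1$ in all cases.

Each vertex of $K$ is joined to $x$ in $G[Q]$ by paths of lengths $2,3,\dots,|K|+2$: start with $xt_1$, continue inside $K$, and for the greatest length insert $t_2$ between two vertices of $K$.
If $K$ meets $N(D)$, the bounds above contradict Lemma \ref{lem:step} with $X=K$ and $r=|K|+1\ge3$.
Otherwise $\{t_1,t_2\}$ meets $N(D)$, by 3-connectivity.
Each $t_i$ is joined to $x$ in $G[Q]$ by paths of lengths $3$ and $4$, and the bounds contradict Lemma \ref{lem:step} with $X=\{t_1,t_2\}$ and $r=2$.
\end{proof}

Choose a core $(S,T)$ as in Section \ref{sec:bip}, and let $s=|S|$ and $Q=S\cup T$.

\begin{lemma}\label{lem:deggen}
Every $v\in D$ satisfies $d_S(v)\le s-1$ and $d_Q(v)\le s$.
\end{lemma}

\begin{proof}
Suppose that $d_S(v)=s$ or $d_T(v)>s$.
As in Lemma \ref{lem:deg}, maximality and \eqref{eq:edge} show that $C$ is the edge $vy$.

If $d_S(v)=s$, then $v$ is adjacent to $x$, so it has no neighbor in $T$ by Lemma \ref{lem:triangle}.
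Hence $N(v)=S+y$ and $s\ge k$.
As before, there are paths from $x$ to $y$ of lengths $2,4,\dots,2s$, a contradiction.

If $d_T(v)>s$, consider the independent set $N(y)$, which contains $v$.
It lies either in $(S-x)+v$ or in $(T\setminus N(v))+v$.
Both sets have fewer than $|T|$ elements, so $d(y)<d(x)$, a contradiction.

Thus $d_S(v)\le s-1$ and $d_T(v)\le s$.
If $v$ has a neighbor in $S$, then $d_T(v)\le1$ by Lemma \ref{lem:diamond}.
It follows that $d_Q(v)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rootedgen}]
With Lemma \ref{lem:deggen} in place of Lemma \ref{lem:deg}, the proof of Lemma \ref{lem:cut} gives $S=\{x,a\}$ and $N(D)=\{x,a,b\}$.
The final argument of Section \ref{sec:bip} then gives $c\in\{a,b\}$, two paths from $c$ to $y$ in $G-x-D$ whose lengths differ by one or two, and $k-1$ admissible paths from $x$ to $c$ in $G[D\cup\{x,c\}]$.
By (F2) they combine into $k$ admissible paths from $x$ to $y$, a contradiction.
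\end{proof}

\section{Cycles with the length condition}\label{sec:cyc}

\noindent
For completeness we include the passage from paths to cycles, which is that of \cite{GHLM,LM}.

\medskip
\noindent{\bf Theorem \ref{thm:cycles}.}
{\em A graph of minimum degree at least $k+1$ has $k$ admissible cycles.
If the graph is bipartite, they satisfy the length condition.}

\begin{proof}
Let $(B,b)$ be a leaf block of a component of the graph, with respect to any vertex.
Every vertex of $B-b$ has degree at least $k+1\ge2$ in $B$, so $B$ is 2-connected.
Let $b'$ be a neighbor of $b$ in $B$.
Apply Theorem \ref{thm:GHLM}, or Theorem \ref{thm:LM} in the bipartite case, to $b$ and $b'$ in $B$.
The $k$ paths have length at least two, so the edge $bb'$ closes each of them into a cycle.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\noindent
Chiba, Ota and Yamashita \cite{COY} showed that, for graphs with at least four vertices, Theorem \ref{thm:GHLM} remains true when a third vertex $z$ is exempt from the degree condition.
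Our argument does not give this strengthening, because the one end-block that we examine may contain $z$.
It would be interesting to know whether a suitable notion of free set shortens their proof as well.

\end{document}
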